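\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,includeheadfoot,left=30mm,right=30mm,top=25mm,bottom=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\d}{\,\mathrm{d}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Arot}{A_{\mathrm{rot}}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bG}{\mathbf{G}}
\numberwithin{equation}{section}

\title{Two-point boundary value problems \\ with finite or prescribed spectrum}
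\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which sequences occur as the spectrum of an ordinary differential operator of order $n\geq3$ on a compact interval, under two-point boundary conditions. We show that every finite set occurs, which answers a question of Locker, and that so does every sequence with $|\lambda_k|/k^n\to\infty$. It is enough to use one fixed set of boundary conditions and the expressions $y^{(n)}+qy$, with $q$ analytic and arbitrarily small.

More generally, we characterise the characteristic determinants of such problems, up to an arbitrarily small change in the length of the interval. It follows that every sequence whose upper density is less than $\cos(\pi/n)$ times the Weyl density is a spectrum. This constant is sharp.
\end{abstract}

\section{Introduction} \label{sec:Intro}

The subject of this paper is
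\smallskip

\noindent{\bfseries The eigenvalue problem $\Pi(n,L,p,A)$:}
Determine those $\lambda\in\CC$ for which the equation
\begin{equation} \label{eqn:ODE}
y^{(n)}(x)+\sum_{j=0}^{n-1}p_j(x)y^{(j)}(x)=\lambda y(x),\qquad x\in[0,L],
\end{equation}
has a nonzero solution satisfying the boundary conditions
\begin{equation} \label{eqn:BC}
A_0\by(0)+A_1\by(L)=0,\qquad \by=(y,y',\dots,y^{(n-1)})^{\mathrm T},
\end{equation}
where
\begin{description}
\item[$(\Pi1)$] the \emph{order} $n$ is at least $2$ and the \emph{length} $L$ is positive,
\item[$(\Pi2)$] the \emph{coefficients} $p=(p_0,\dots,p_{n-1})$ are complex-valued and integrable on $[0,L]$,
\item[$(\Pi3)$] the \emph{boundary matrix} $A=(A_0\;\;A_1)\in\CC^{n\times2n}$ has rank $n$.
\end{description}

Let $T(\lambda)$ be the transfer matrix of equation~\eqref{eqn:ODE}, so that $\by(L)=T(\lambda)\by(0)$ for every solution. The eigenvalues are the zeros of the \emph{characteristic determinant}
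\[
\Delta(\lambda)=\det\bigl(A_0+A_1T(\lambda)\bigr),
\]
and the algebraic multiplicity of an eigenvalue is the order of the zero~\cite[Chapter~I]{Nai}. When we say that a sequence is the spectrum of $\Pi$, we mean that it lists each eigenvalue as often as its multiplicity. As $\Delta$ is entire, the spectrum is an infinite discrete set, the empty set, the whole plane, or a finite nonempty set.

The first three possibilities are known to occur. A Birkhoff regular problem has about $(L/\pi)r^{1/n}$ eigenvalues of modulus at most $r$, and we call $L/\pi$ the \emph{Weyl density}. The Cauchy problem has no eigenvalues. Stone~\cite{Sto} found a second order problem whose spectrum is the whole plane. Sadovnichii and Kanguzhin~\cite{SK} and Makin~\cite{Mak17} use coefficients that are symmetric about the midpoint of the interval to obtain problems of even order whose spectrum is the plane or is empty. Akhtyamov~\cite{Akh17} gives problems of every odd order whose spectrum is the plane.

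Whether the fourth possibility occurs is one of the unsolved problems posed by Locker~\cite{Loc}; see also~\cite{Akh20,Mak18}. For $n=2$ it does not~\cite[Section~5.1]{Mak15}. Kal'menov and Suragan~\cite{KS} study the alternative `empty or infinite' by means of Il'in's anti-a priori estimates. Akhtyamov~\cite{Akh19,Akh20} treats Locker's question for constant-coefficient equations that depend polynomially upon the spectral parameter, and obtains finite spectra when the characteristic equation has multiple roots. Finite spectra also arise for Sturm--Liouville equations whose weight and reciprocal leading coefficient vanish on subintervals~\cite{KWZ}. Neither mechanism is available for equation~\eqref{eqn:ODE}. On the wider question of which sequences are spectra, the closest results we know are those of Makin. He realises a Paley--Wiener class of functions as determinants of second order problems~\cite[Theorem~9]{Mak15}, and constructs problems of even order with nonclassical spectral asymptotics~\cite{Mak18}.

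Our first result answers Locker's question in every remaining order. Let $\omega=e^{2\pi i/n}$ and $\Omega=\diag(1,\omega,\dots,\omega^{n-1})$. The matrix $\Arot=(I\;\;{-\Omega})$ specifies the \emph{rotational boundary conditions}
\begin{equation} \label{eqn:Rot}
y^{(j)}(0)=\omega^jy^{(j)}(L),\qquad j=0,1,\dots,n-1,
\end{equation}
which are of the kind used in~\cite{Akh17}. We call a complex-valued function on $[0,L]$ \emph{analytic} if it extends holomorphically to a neighbourhood of that interval.

\begin{thm} \label{thm:Finite}
Let $n\geq3$ and $L>0$. Let $(\lambda_k)$ be any finite sequence of complex numbers, or any infinite sequence with $|\lambda_k|/k^n\to\infty$. Then there are analytic functions $q$, of arbitrarily small supremum norm, for which the equation $y^{(n)}+qy=\lambda y$ with boundary conditions~\eqref{eqn:Rot} has spectrum precisely $(\lambda_k)$.
\end{thm}

Thus the alternative `empty or infinite' fails for every $n\geq3$. Behind this theorem lies a description of the functions that can be characteristic determinants. Let $\nu=\lfloor n/2\rfloor$, let $P$ be the closed regular $n$-gon with vertices $\omega^k(1+\omega+\dots+\omega^{\nu-1})$, and let
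\[
S=P\cup(-P).
\]
If $n$ is even then $S=P$, and if $n$ is odd then $S$ is a star with $2n$ points. Let $K$ be a compact set, star-shaped about $0$. We say that an entire function $F(\lambda)=\sum_kf_k\lambda^k$ is \emph{carried by} $K$ if the series
\begin{equation} \label{eqn:Fhat}
\widehat F(z)=\sum_{k=0}^\infty f_k\,(nk)!\,z^{-nk-1}
\end{equation}
converges for large $z$ and continues holomorphically to $\CC\setminus K$. The following theorem is proved in Section~\ref{sec:Char}.

\begin{thm} \label{thm:Char}
Let $n\geq3$ and $L>0$.
\begin{enumerate}
\item[\textup{(i)}] The characteristic determinant of every problem $\Pi(n,L,p,A)$ is carried by $LS$.
\item[\textup{(ii)}] Let $F$ be carried by $L'S$, where $0<L'<L$. For every sufficiently small $\varepsilon\in\CC$ there are analytic coefficients $p$, with $p_{n-1}=0$, such that $\Pi(n,L,p,\Arot)$ has characteristic determinant $\varepsilon F$.
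\end{enumerate}
\end{thm}

In particular the rotational conditions are universal. With suitable analytic coefficients they reproduce the spectrum of any problem of the same order on a shorter interval, whatever its boundary conditions. In Section~\ref{sec:Potential} we show that a single coefficient is enough under a hypothesis which, for even $n$, is the same as that of Theorem~\ref{thm:Char}(ii).

\begin{thm} \label{thm:Potential}
Let $n\geq3$ and let $F$ be carried by $L'(P\cap(-P))$, where $0<L'<L$. For every sufficiently small $\varepsilon\in\CC$ there is an analytic function $q$, with $\max_{[0,L]}|q|=O(|\varepsilon|)$, such that $\Pi(n,L,(q,0,\dots,0),\Arot)$ has characteristic determinant $\varepsilon F$.
\end{thm}

In Section~\ref{sec:Spectrum} we pass from determinants to their zeros. We prove Theorem~\ref{thm:Finite} there, and find exactly how dense a sequence may be before the positions of its terms begin to matter. The \emph{upper density} of a finite or infinite sequence $(\lambda_k)$ is
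\[
\delta=\limsup_{r\to\infty}r^{-1/n}\,\#\{k:|\lambda_k|\leq r\}.
\]

\begin{thm} \label{thm:Density}
Let $n\geq3$, $L>0$ and $\delta_*=(L/\pi)\cos(\pi/n)$.
\begin{enumerate}
\item[\textup{(i)}] Every sequence of upper density less than $\delta_*$ is the spectrum of a problem $\Pi(n,L,p,\Arot)$ with analytic coefficients.
\item[\textup{(ii)}] For each $\delta\in[\delta_*,\infty)$ there is a sequence of upper density $\delta$ that is not the spectrum of any problem $\Pi(n,L,p,A)$.
\item[\textup{(iii)}] A sequence is the spectrum of a problem of order $n$ on some compact interval if and only if its upper density is finite.
\end{enumerate}
\end{thm}

Our starting point is the analysis of well-posedness by Smith~\cite{Smi}, which is based upon Fokas' method~\cite{Fok}. Smith forms a characteristic determinant from the $n$ rotations of the global relation. The exponents in this determinant are sums of roots of unity and span a rotationally symmetric polygon, and the behaviour of the problem is decided by which exponentials survive. Section~5 of that paper shows that pseudo-periodic boundary conditions can cancel the dominant ones. We turn this cancellation into a means of construction. Conditions~\eqref{eqn:Rot} cancel every exponential, so that only the contribution of the coefficients remains. To first order in the coefficients, the $n$ rotated global relations then join into integrals around a closed polygon, which the Borel transform inverts. The decisive estimate, proved in Section~\ref{sec:Expansion}, is that the higher order terms have no greater exponential growth than the first order term, in any direction.

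Two further ingredients are borrowed. Solving an inverse spectral problem by perturbation from its linearisation goes back to Borg~\cite{Bor}, and exterior powers are a standard tool for estimating minors of solutions of higher order equations~\cite{BDT}.

\section{Expansion of the characteristic determinant} \label{sec:Expansion}

Section~\ref{ssec:Polygons} collects facts about polygons and the Borel transform. In Section~\ref{ssec:GR} we state the global relation and estimate the minors of a transfer matrix. In Section~\ref{ssec:Symmetric} we linearise the determinant for rotationally symmetric coefficients, and in Section~\ref{ssec:Apply} we bound the remainder.

From now on $n\geq3$. Rows and columns of $n\times n$ matrices are indexed by $0,1,\dots,n-1$, and the norm of a matrix is its Euclidean operator norm. The letter $C$ denotes various positive constants.

\subsection{Polygons and the Borel transform} \label{ssec:Polygons}

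\begin{ntn}
For a compact convex set $K\subset\CC$ let $h_K(\rho)=\max_{z\in K}\Re(\rho z)$. Then $h_{\beta K}(\rho)=h_K(\beta\rho)$ for $\beta\in\CC$, and $h_{K+K'}=h_K+h_{K'}$. For $Y\subset\{0,1,\dots,n-1\}$ and $0\leq m\leq n$ define
\[
\omega_Y=\sum_{k\in Y}\omega^k,\qquad \kappa_m=\omega^m-1,\qquad P_m=\kappa_mQ,
\]
where $Q$ is the closed regular $n$-gon with vertices $\omega^k/\kappa_1$. The anticlockwise edge vectors of $Q$ are the numbers $\omega^k$. We have $P_\nu=P$ and, as $\kappa_{n-m}=-\omega^{-m}\kappa_m$, also $P_{n-m}=-P_m$.

A \emph{symmetric polygon} is a compact convex polygon $K$ with nonempty interior such that $\omega K=K$. A \emph{period} of $K$ is the anticlockwise arc of $\partial K$ from a vertex $z_0$ to $\omega z_0$.
\end{ntn}

If $K$ is a symmetric polygon and $R=\max_{z\in K}|z|$, then $K$ contains a regular $n$-gon with centre $0$ and circumradius $R$. Hence
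\begin{equation} \label{eqn:Discs}
\{|z|\leq R\cos(\pi/n)\}\subset K\subset\{|z|\leq R\}.
\end{equation}
As $|\kappa_m|=2\sin(\pi m/n)$ and $\sin(\pi(\nu-1)/n)\leq\sin(\pi\nu/n)\cos(\pi/n)$, we also have
\begin{equation} \label{eqn:Kappa}
|\kappa_m|\leq\cos(\pi/n)|\kappa_\nu|\qquad\text{for }m\notin\{\nu,n-\nu\}.
\end{equation}

\begin{lem} \label{lem:Polygons}
Let $0\leq m\leq n$ and $\rho\in\CC$.
\begin{enumerate}
\item[\textup{(i)}] $h_{P_m}(\rho)=\max_{|Y|=m}\Re(\rho\,\omega_Y)$.
\item[\textup{(ii)}] $P_m\subset S$, and the largest disc with centre $0$ contained in $S$ has radius $\cot(\pi/n)$.
\item[\textup{(iii)}] If $e_1,\dots,e_s$ are the edge vectors of a period of a symmetric polygon $K$, then
\[
\sum_{j=1}^sh_{P_m}(\rho e_j)=h_K(\kappa_m\rho).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) The maximum is attained by $m$ roots of unity nearest to the direction of $\bar\rho$, and these may be taken to be consecutive. The sums $\omega^k+\dots+\omega^{k+m-1}=\kappa_m\omega^k/\kappa_1$ are the vertices of $P_m$.

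(ii) We have $P_\nu\cup P_{n-\nu}=S$. For all other $m$, relations~\eqref{eqn:Discs} and~\eqref{eqn:Kappa} give $P_m\subset P$. The inradius of $P$ is $r=\sin(\pi\nu/n)\cot(\pi/n)$, which settles the case of even $n$. If $n$ is odd then $-P=e^{i\pi/n}P$ and $r=\cos(\pi/2n)\cot(\pi/n)$. A ray from $0$ at angle $\phi\in[0,\pi/n]$ to the nearest outward normal of $P$ leaves $P$ at distance $r/\cos\phi$, and leaves $-P$ at distance $r/\cos(\pi/n-\phi)$. The larger of these distances is least when $\phi=\pi/2n$, and it then equals $\cot(\pi/n)$.

(iii) The edge vectors of a Minkowski sum of convex polygons are those of the summands, arranged in order of argument. So $e_1Q+\dots+e_sQ$ has the edge vectors $\omega^ke_j$, which are those of $K$, and it is therefore a translate of $K$. Both polygons are invariant under multiplication by $\omega$, hence they are equal. Evaluating their support functions at $\kappa_m\rho$ gives the result.
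\end{proof}

We use the following classical facts, due to P\'olya~\cite[Section~5.3]{Boa}. If $f(\rho)=\sum c_k\rho^k$ is entire of exponential type $\sigma$, then its Borel transform $\mathcal Bf(z)=\sum c_kk!\,z^{-k-1}$ converges for $|z|>\sigma$. Conversely, convergence for large $z$ implies that $f$ has exponential type. For large $R$,
\begin{equation} \label{eqn:Polya}
f(\rho)=\frac1{2\pi i}\int_{|z|=R}e^{\rho z}\mathcal Bf(z)\d z.
\end{equation}
If $|f(\rho)|\leq C(1+|\rho|)^Me^{h_K(\rho)}$ with $K$ compact and convex, then $\mathcal Bf$ continues holomorphically to $\CC\setminus K$, and
\begin{equation} \label{eqn:Laplace}
\mathcal Bf(z)=u\int_0^\infty f(su)e^{-suz}\d s\qquad\text{whenever }|u|=1,\ \Re(uz)>h_K(u).
\end{equation}
The function $\widehat F$ of equation~\eqref{eqn:Fhat} is the Borel transform of $\rho\mapsto F(\rho^n)$.

\begin{defn}
Let $K$ be a symmetric polygon and let $1\leq d\leq n-1$. We denote by $X_d(K)$ the Banach space of entire functions $G$ for which
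\[
\|G\|=\sup_{\rho\in\CC}\,(1+|\rho|)^{2d}e^{-h_K(\rho)}|G(\rho^n)|<\infty,
\]
and by $\mathcal B_dG$ the Borel transform of $\rho\mapsto\rho^dG(\rho^n)$. Finite products of copies of $X_d(K)$ are given the maximum norm.
\end{defn}

\begin{lem} \label{lem:Borel}
For $G\in X_d(K)$, the function $\mathcal B_dG$ is holomorphic on $\CC\setminus K$, where it satisfies
\[
\mathcal B_dG(\omega z)=\omega^{-d-1}\mathcal B_dG(z),\qquad |\mathcal B_dG(z)|\leq\frac{\|G\|}{\dist(z,K)}.
\]
Moreover, with $C$ depending only upon $K$,
\begin{equation} \label{eqn:L1}
\int_{\partial(tK)}|\mathcal B_dG(z)|\,|\mathrm{d}z|\leq C\|G\|\qquad\text{for }1<t\leq2.
\end{equation}
\end{lem}

\begin{proof}
The symmetry holds because the series for $\mathcal B_dG$ contains only the powers $z^{-nk-d-1}$. The pointwise bound follows from equation~\eqref{eqn:Laplace} on choosing $u$ so that $\Re(uz)-h_K(u)=\dist(z,K)$. Each edge of $tK$ lies on a line $\Re(uz)=th_K(u)$, where $|u|=1$ and $h_K(u)>0$. By equation~\eqref{eqn:Laplace} and Plancherel's theorem, the integral of $|\mathcal B_dG|^2$ along that line is
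\[
2\pi\int_0^\infty s^{2d}|G(s^nu^n)|^2e^{-2sth_K(u)}\d s\leq2\pi\|G\|^2\int_0^\infty(1+s)^{-2d}\d s\leq2\pi\|G\|^2.
\]
The Cauchy--Schwarz inequality on each edge yields estimate~\eqref{eqn:L1}.
\end{proof}

\subsection{The global relation} \label{ssec:GR}

Let $J(\lambda)$ be the matrix with $J_{j,j+1}=1$, $J_{n-1,0}=\lambda$ and all other entries zero. Let $\gamma$ be a polygonal path in $\CC$ from $z_0$ to $z_1$, and let $V$ be an integrable matrix function on $\gamma$. We write $T_\gamma(\lambda)$ for the transfer matrix along $\gamma$ of the system
\begin{equation} \label{eqn:System}
\frac{\mathrm{d}\by}{\mathrm{d}z}=\bigl(J(\lambda)-V(z)\bigr)\by,\qquad \by=(y_0,\dots,y_{n-1})^{\mathrm T}.
\end{equation}
It is entire in $\lambda$. Equation~\eqref{eqn:ODE} is the case in which $\gamma=[0,L]$, the last row of $V$ is $p$, and the other rows vanish.

Let $\lambda=\rho^n\neq0$ and define the matrix $W$ by $W_{jk}=(\omega^k\rho)^j$. Let $\Sigma$ be the permutation matrix that sends the $k$th standard basis vector to the $(k+1)$th, with indices taken modulo $n$. Then
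\begin{equation} \label{eqn:W}
(W^{-1})_{kj}=\tfrac1n(\omega^k\rho)^{-j},\qquad W^{-1}JW=\rho\Omega,\qquad W^{-1}\Omega W=\Sigma.
\end{equation}
We put $\widetilde V=W^{-1}VW$. As $W$ is the product of $\sqrt n\diag(1,\rho,\dots,\rho^{n-1})$ and a unitary matrix,
\begin{equation} \label{eqn:Vtilde}
\|\widetilde V\|=\bigl\|(\rho^{k-j}V_{jk})_{j,k}\bigr\|.
\end{equation}
The vector $\bu=W^{-1}\by$ satisfies $\bu'=(\rho\Omega-\widetilde V)\bu$. Integrating, we obtain the \emph{global relation}
\begin{equation} \label{eqn:GR}
e^{-\rho z_1\Omega}\bu(z_1)-e^{-\rho z_0\Omega}\bu(z_0)=-\int_\gamma e^{-\rho z\Omega}\widetilde V(z)\bu(z)\d z.
\end{equation}
As in~\cite{Smi}, its $n$ rows arise from a single identity by the rotations $\rho\mapsto\omega^k\rho$.

We write $\Lambda^mB$ for the $m$th exterior power of a matrix $B$. Its entries are the $m\times m$ minors of $B$.

\begin{lem} \label{lem:Minors}
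Let $\gamma$ have edge vectors $e_1,\dots,e_s$, let $\rho\neq0$ and let $H=\sum_jh_{P_m}(\rho e_j)$. Then
\[
\Lambda^m\bigl(W^{-1}T_\gamma(\rho^n)W\bigr)=\sum_{r=0}^\infty U_r(V,\dots,V),
\]
where $U_r$ is a symmetric $r$-linear map and
\[
\|U_r(V_1,\dots,V_r)\|\leq\frac{e^Hm^r}{r!}\prod_{j=1}^r\int_\gamma\|\widetilde V_j(z)\|\,|\mathrm{d}z|.
\]
\end{lem}

\begin{proof}
For a matrix $B$ let $B^{[m]}$ be the derivative of $\Lambda^m(I+tB)$ at $t=0$, so that $\|B^{[m]}\|\leq m\|B\|$. Parametrise $\gamma$ as $z(\xi)$ by arc length. The $m$th exterior power $U$ of the fundamental matrix for $\bu$ satisfies
\[
\frac{\mathrm{d}U}{\mathrm{d}\xi}=z'(\xi)\bigl(\rho\Omega^{[m]}-\widetilde V^{[m]}\bigr)U,\qquad U(0)=I.
\]
The matrix $\Omega^{[m]}$ is diagonal, with entries $\omega_Y$ for $|Y|=m$. By Lemma~\ref{lem:Polygons}(i), the propagator from $\xi_1$ to $\xi_2\geq\xi_1$ of the equation with $V=0$ has norm at most $\exp\int_{\xi_1}^{\xi_2}h_{P_m}(\rho z'(\xi))\d\xi$.

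Now iterate the variation of constants formula. The $r$th term is an integral, over a simplex $\xi_1<\dots<\xi_r$, of a product of $r$ factors $-z'\widetilde V^{[m]}$ and $r+1$ such propagators. The propagators belong to consecutive intervals that exhaust $\gamma$, so the product of their norms is at most $e^H$. We take $U_r$ to be the symmetrisation of this $r$-linear expression. The $r!$ permuted simplices fill a cube, which gives the bound.
\end{proof}

\subsection{Rotationally symmetric coefficients} \label{ssec:Symmetric}

\begin{defn}
Let $K$ be a symmetric polygon and let $1\leq d\leq n-1$. A matrix function $V$ is \emph{$d$-symmetric outside $K$} if it is holomorphic on $\CC\setminus K$, its entries $V_{jk}$ vanish unless $j-k=d$, and $V(\omega z)=\omega^{-d-1}V(z)$. A polygonal path in $\CC\setminus K$ is \emph{admissible} if it joins some point $z_0$ to $\omega z_0$ and the total change of $\arg z$ along it is $2\pi/n$.
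\end{defn}

For such $V$ and an admissible path $\gamma$ we have $\det T_\gamma=1$, because $J-V$ has trace zero. Also $\det\Omega=(-1)^{n-1}$. Hence
\begin{equation} \label{eqn:Deltam}
\det\bigl(I-\tau\Omega T_\gamma(\lambda)\bigr)=1-\tau^n+\sum_{m=1}^{n-1}\tau^m\Delta_m(\lambda),\qquad \Delta_m=(-1)^m\tr\Lambda^m(\Omega T_\gamma).
\end{equation}

\begin{lem} \label{lem:Rotation}
Let $V$ be $d$-symmetric outside $K$.
\begin{enumerate}
\item[\textup{(i)}] The entire functions $\Delta_m$ do not depend upon the admissible path $\gamma$.
\item[\textup{(ii)}] If $K\subset\inter(LQ)$, then $\sum_{m=1}^{n-1}\Delta_m$ is the characteristic determinant of a problem $\Pi(n,L,p,\Arot)$ with analytic coefficients and $p_{n-1}=0$. If $d=n-1$, then $p=(q,0,\dots,0)$ with $q(x)=V_{n-1,0}(x+L/\kappa_1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The solutions of system~\eqref{eqn:System} on the universal cover of $\CC\setminus K$ form a space of dimension $n$. We lift $z\mapsto\omega z$ to the cover as the map that increases $\arg z$ by $2\pi/n$. Conjugation by $\Omega$ multiplies the $(j,k)$ entry of a matrix by $\omega^{j-k}$, so
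\[
\omega\,\Omega J\Omega^{-1}=J,\qquad \omega\,\Omega V(\omega z)\Omega^{-1}=V(z).
\]
Therefore $(\mathcal R\by)(z)=\Omega\by(\omega z)$ defines a linear operator on the solution space. In the coordinates $\by\mapsto\by(z_0)$ its matrix is $\Omega T_\gamma$. So the left side of equation~\eqref{eqn:Deltam} equals $\det(I-\tau\mathcal R)$, whatever the admissible path.

(ii) Define differential operators by $D_0=1$ and
\[
D_{j+1}=\partial_zD_j+V_{j,j-d}D_{j-d},\qquad 0\leq j\leq n-1,
\]
the last term being absent for $j<d$. System~\eqref{eqn:System} says that $y_j=D_jy_0$ for $j<n$ and that $D_ny_0=\lambda y_0$. By induction, $D_j$ is $\partial_z^j$ plus terms of order at most $j-2$ whose coefficients are holomorphic on $\CC\setminus K$. If $d=n-1$ then $D_n=\partial_z^n+V_{n-1,0}$.

Let $z_0=L/\kappa_1$. The segment $z=z_0+x$, $0\leq x\leq L$, is the edge of $LQ$ from $z_0$ to $\omega z_0$, so it is admissible. On this segment $D_ny=\lambda y$ is an equation of the form~\eqref{eqn:ODE} with the stated properties. Let $T$ be its transfer matrix. The isomorphism $\by\mapsto y_0$ turns $\mathcal R$ into the operator $y(z)\mapsto y(\omega z)$. In the coordinates $(y(z_0),y'(z_0),\dots,y^{(n-1)}(z_0))$ this operator has matrix $\Omega T$. Hence $\det(I-\Omega T)=\det(I-\mathcal R)$, and we put $\tau=1$ in equation~\eqref{eqn:Deltam}.
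\end{proof}

By equations~\eqref{eqn:W} and Lemma~\ref{lem:Minors}, each $\Delta_m$ has an expansion in terms homogeneous in $V$,
\begin{equation} \label{eqn:Series}
\Delta_m(\rho^n)=(-1)^m\sum_{r=0}^\infty\tr\bigl((\Lambda^m\Sigma)\,U_r(V,\dots,V)\bigr).
\end{equation}
We now calculate its first two terms.

\begin{lem}[Linearisation] \label{lem:Linear}
Let $V$ be $d$-symmetric outside $K$, let $t>1$ and let $\gamma$ be a period of $tK$. For $1\leq m\leq n-1$, the term of degree zero in expansion~\eqref{eqn:Series} vanishes and the term of degree one is
\begin{equation} \label{eqn:Linear}
\frac1{n\rho^d}\int_{\partial(tK)}e^{\kappa_m\rho z}b_m(z)\d z,\qquad\text{where}\quad b_m=\sum_{j=0}^{n-1-d}\omega^{mj}V_{j+d,j}.
\end{equation}
\end{lem}

\begin{proof}
Let $\gamma$ run from $z_0$ to $\omega z_0$. Iterating the global relation~\eqref{eqn:GR} gives
\[
W^{-1}T_\gamma W=e^{\rho\omega z_0\Omega}\,\Phi\,e^{-\rho z_0\Omega},\qquad \Phi=I-Z+\cdots,\qquad Z=\int_\gamma e^{-\rho z\Omega}\widetilde V(z)e^{\rho z\Omega}\d z,
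\]
where the dots stand for terms of degree at least two in $V$. As $\Sigma e^{\rho\omega z_0\Omega}=e^{\rho z_0\Omega}\Sigma$, the matrix $\Omega T_\gamma$ is similar to $\Sigma\Phi$. It is here that all the unperturbed exponentials cancel. We have
\[
\det(I-\tau\Sigma)=1-\tau^n,\qquad (1-\tau^n)(I-\tau\Sigma)^{-1}\tau\Sigma=\sum_{m=1}^n\tau^m\Sigma^m.
\]
Hence, by Jacobi's formula for the derivative of a determinant,
\[
\det(I-\tau\Sigma\Phi)=1-\tau^n+\sum_{m=1}^n\tau^m\tr(\Sigma^mZ)+\cdots.
\]
Equations~\eqref{eqn:W} give $\widetilde V_{k,k+m}=n^{-1}(\omega^k\rho)^{-d}b_m$, the index $k+m$ being taken modulo $n$. Therefore
\[
\tr(\Sigma^mZ)=\sum_{k=0}^{n-1}Z_{k,k+m}=\frac1{n\rho^d}\sum_{k=0}^{n-1}\omega^{-kd}\int_\gamma e^{\kappa_m\rho\omega^kz}b_m(z)\d z.
\]
By the symmetry of $V$ we have $\omega^{-kd}b_m(z)=\omega^kb_m(\omega^kz)$, so the $k$th summand is the integral of $e^{\kappa_m\rho z}b_m(z)$ along $\omega^k\gamma$. These $n$ paths make up $\partial(tK)$.
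\end{proof}

\subsection{Applying the expansion} \label{ssec:Apply}

If the entries of $V$ are Borel transforms, then the integral~\eqref{eqn:Linear} is evaluated by formula~\eqref{eqn:Polya}. The next lemma shows that the rest of the series lies in the same space as this term.

\begin{lem} \label{lem:Main}
Let $K$ be a symmetric polygon and let $1\leq d\leq n-1$. For $\bG=(G_0,\dots,G_{n-1-d})$ in the closed unit ball of $X_d(K)^{n-d}$, let $V$ be the matrix function, $d$-symmetric outside $K$, with entries
\begin{equation} \label{eqn:VfromG}
V_{j+d,j}=\frac n{2\pi i}\,\mathcal B_dG_j.
\end{equation}
Then, for $1\leq m\leq n-1$,
\begin{equation} \label{eqn:Main}
\Delta_m(\lambda)=\kappa_m^d\Biggl(\sum_{j=0}^{n-1-d}\omega^{mj}G_j+\mathcal N_m(\bG)\Biggr)(\kappa_m^n\lambda),
\end{equation}
where $\mathcal N_m$ takes values in $X_d(K)$ and satisfies
\begin{equation} \label{eqn:Quadratic}
\mathcal N_m(0)=0,\qquad \|\mathcal N_m(\bG)-\mathcal N_m(\bG^*)\|\leq C\max\bigl(\|\bG\|,\|\bG^*\|\bigr)\|\bG-\bG^*\|
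\end{equation}
for all $\bG$, $\bG^*$ in that ball.
\end{lem}

\begin{proof}
Let $1<t\leq2$ and calculate $\Delta_m$ along a period $\gamma$ of $tK$. By Lemma~\ref{lem:Linear} and formula~\eqref{eqn:Polya}, the terms of degree at most one in expansion~\eqref{eqn:Series} have sum $\kappa_m^d\sum_j\omega^{mj}G_j(\kappa_m^n\lambda)$. Let $R_m(\bG;\lambda)$ be the sum of the remaining terms. By Lemma~\ref{lem:Rotation}(i), it is entire in $\lambda$ and independent of $t$. It vanishes when $\bG=0$.

Let $V^*$ correspond to $\bG^*$, and write $g=\max(\|\bG\|,\|\bG^*\|)\leq1$ and $w=\|\bG-\bG^*\|$. Equation~\eqref{eqn:Vtilde} gives $\|\widetilde V\|=|\rho|^{-d}\|V\|$. So, by estimate~\eqref{eqn:L1}, there is a constant $C_0$ independent of $t$ such that the integrals of $\|\widetilde V\|$ and $\|\widetilde V^*\|$ along $\gamma$ are at most $C_0g|\rho|^{-d}$, and that of $\|\widetilde V-\widetilde V^*\|$ is at most $C_0w|\rho|^{-d}$. By Lemma~\ref{lem:Polygons}(iii), the exponent in Lemma~\ref{lem:Minors} is $H=th_K(\kappa_m\rho)$. The matrix $\Lambda^m\Sigma$ is unitary. Changing the $r$ arguments of $U_r$ one at a time, we find for $|\rho|\geq1$ that
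\begin{align*}
|R_m(\bG;\rho^n)-R_m(\bG^*;\rho^n)|&\leq\binom nme^{th_K(\kappa_m\rho)}\sum_{r=2}^\infty\frac r{r!}\bigl(mC_0|\rho|^{-d}\bigr)^rg^{r-1}w\\
&\leq Cgw\,|\rho|^{-2d}e^{th_K(\kappa_m\rho)}.
\end{align*}
Neither the left side nor $C$ depends upon $t$, so we may let $t\to1$. For $|\rho|\leq1$ we use the maximum principle. Hence, for all $\rho$,
\[
|R_m(\bG;\rho^n)-R_m(\bG^*;\rho^n)|\leq Cgw\,(1+|\kappa_m\rho|)^{-2d}e^{h_K(\kappa_m\rho)}.
\]
This is estimate~\eqref{eqn:Quadratic} for the function $\mathcal N_m(\bG)(\lambda)=\kappa_m^{-d}R_m(\bG;\kappa_m^{-n}\lambda)$.
\end{proof}

We combine Lemma~\ref{lem:Main} with the following form of the inverse function theorem.

\begin{lem} \label{lem:IFT}
Let $\mathcal L$ be a bounded invertible operator on a Banach space $X$. Let $\mathcal N$ map the closed unit ball of $X$ into $X$ and have properties~\eqref{eqn:Quadratic}. For each $f\in X$ and all sufficiently small $\varepsilon$, the equation $\mathcal LG+\mathcal N(G)=\varepsilon f$ has a solution with $\|G\|=O(|\varepsilon|)$.
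\end{lem}

\begin{proof}
Let $r=2|\varepsilon|\,\|\mathcal L^{-1}f\|$. If $r\leq1$ and $Cr\|\mathcal L^{-1}\|\leq1/2$, then $G\mapsto\mathcal L^{-1}(\varepsilon f-\mathcal N(G))$ maps the closed ball of radius $r$ into itself and is a contraction there.
\end{proof}

\section{Characterisation of determinants} \label{sec:Char}

We now prove Theorem~\ref{thm:Char}. Part~(i) follows from the estimate of the minors, and part~(ii) from Lemma~\ref{lem:Main} with $d=1$.

\subsection{Determinant $\Rightarrow$ continuation} \label{ssec:Necessity}

Consider any problem $\Pi(n,L,p,A)$, written as system~\eqref{eqn:System} on $\gamma=[0,L]$. For $|\rho|\geq1$, equation~\eqref{eqn:Vtilde} gives $\|\widetilde V\|\leq\sum_j|p_j|$, and we have $\|W\|\,\|W^{-1}\|=|\rho|^{n-1}$. By Lemma~\ref{lem:Minors},
\[
\|\Lambda^mT(\rho^n)\|\leq C(1+|\rho|)^{n^2}e^{Lh_{P_m}(\rho)},\qquad 0\leq m\leq n.
\]
After enlarging $C$ this holds for all $\rho$. The Cauchy--Binet formula expresses $\det(A_0+A_1T)$ as a linear combination, with constant coefficients, of the minors of $T$ of all sizes. Grouping these by size we obtain
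\begin{equation} \label{eqn:Decomp}
\Delta=\sum_{m=0}^nF_m,\qquad |F_m(\rho^n)|\leq C(1+|\rho|)^{n^2}e^{Lh_{P_m}(\rho)},
\end{equation}
with each $F_m$ entire. So $\widehat F_m$ is holomorphic outside $LP_m$, which by Lemma~\ref{lem:Polygons}(ii) lies in $LS$. This proves part~(i).

For use in Section~\ref{sec:Spectrum} we record a bound near the boundary. Let $a\notin\inter(LS)$. For each $m$ there is a number $u$ of modulus one with $\Re(ua)\geq Lh_{P_m}(u)$ and $\Re(ua)>0$. Then $\Re(uta)-Lh_{P_m}(u)\geq(t-1)\Re(ua)$ for $t>1$. Applying formula~\eqref{eqn:Laplace} to each $F_m(\rho^n)$ yields
\begin{equation} \label{eqn:Boundary}
\widehat\Delta(ta)=O\bigl((t-1)^{-n^2-1}\bigr)\qquad\text{as }t\downarrow1.
\end{equation}

\subsection{Continuation $\Rightarrow$ determinant} \label{ssec:Sufficiency}

Let $F$ be carried by $L'S$ and choose $L'<L_1<L_2<L$. Deforming the contour in formula~\eqref{eqn:Polya}, we have
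\[
F(\rho^n)=\frac1{2\pi i}\int_{\partial(L_1S)}e^{\rho z}\widehat F(z)\d z.
\]
Split the contour into the part that lies in $L_1P_\nu$ and the remainder. The remainder lies in $L_1P_{n-\nu}$, and is empty if $n$ is even. Both parts, and the form $\widehat F(z)\d z$, are invariant under $z\mapsto\omega z$. So each of the two integrals is invariant under $\rho\mapsto\omega\rho$, and is an entire function of $\rho^n$. We may therefore write
\[
F=\sum_{m=1}^{n-1}F_m,\qquad |F_m(\rho^n)|\leq Ce^{L_1h_Q(\kappa_m\rho)},
\]
where the $F_m$ are entire and $F_m=0$ for $m\notin\{\nu,n-\nu\}$.

Let $K=L_2Q$. As $h_Q(\rho)\geq\frac12\cot(\pi/n)|\rho|$ and $L_1<L_2$, the functions $f_m(\lambda)=\kappa_m^{-1}F_m(\kappa_m^{-n}\lambda)$ belong to $X_1(K)$. Consider the system
\[
\sum_{j=0}^{n-2}\omega^{mj}G_j+\mathcal N_m(\bG)=\varepsilon f_m,\qquad m=1,\dots,n-1,
\]
for $\bG\in X_1(K)^{n-1}$. Its linear part is given by a Vandermonde matrix with distinct nodes $\omega,\dots,\omega^{n-1}$, so is invertible. By Lemmata~\ref{lem:Main} and~\ref{lem:IFT}, the system has a solution in the unit ball for all small $\varepsilon$. For the matrix function $V$ defined by equation~\eqref{eqn:VfromG}, equation~\eqref{eqn:Main} reads $\Delta_m=\varepsilon F_m$. As $K\subset\inter(LQ)$, Lemma~\ref{lem:Rotation}(ii) provides a problem $\Pi(n,L,p,\Arot)$ of the required form whose characteristic determinant is $\sum_m\varepsilon F_m=\varepsilon F$. This completes the proof of Theorem~\ref{thm:Char}.

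\begin{rmk}
The coefficients we construct have their singularities inside the polygon $LQ$, of which the interval is an edge. For $n=2$ that polygon collapses onto the interval and has no interior. This is why the construction has no second order counterpart.
\end{rmk}

\section{Equations with a single coefficient} \label{sec:Potential}

In this section we prove Theorem~\ref{thm:Potential}, using Lemma~\ref{lem:Main} with $d=n-1$. There is now only one unknown function, so we prescribe the sum of the $\Delta_m$ instead of each one separately.

\subsection{Construction of the potential} \label{ssec:Construction}

Choose $L'<L_1<L_2<L$. Let $K=L_2(Q\cap(-Q))$ and $X=X_{n-1}(K)$. Then $K$ is a symmetric polygon with $K=-K\subset\inter(LQ)$ and $\kappa_\nu K=L_2(P\cap(-P))$. Deforming the contour in formula~\eqref{eqn:Polya} to the boundary of $L_1(P\cap(-P))$ gives
\[
|F(\rho^n)|\leq C\exp\bigl((L_1/L_2)\,h_K(\kappa_\nu\rho)\bigr).
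\]
Hence $f(\lambda)=\kappa_\nu^{1-n}F(\kappa_\nu^{-n}\lambda)$ belongs to $X$.

For $\beta\in\CC\setminus\{0\}$ define the dilation
\[
(\mathcal D_\beta G)(\lambda)=\beta^{n-1}G(\beta^n\lambda),
\]
so that $\mathcal D_\beta\mathcal D_{\beta'}=\mathcal D_{\beta\beta'}$, and let $\beta_m=\kappa_m/\kappa_\nu$. For $G$ in the unit ball of $X$ let
\begin{equation} \label{eqn:q}
q(x)=\frac n{2\pi i}\,(\mathcal B_{n-1}G)(x+L/\kappa_1).
\end{equation}
By Lemmata~\ref{lem:Rotation} and~\ref{lem:Main}, the problem $\Pi(n,L,(q,0,\dots,0),\Arot)$ has characteristic determinant $\varepsilon F$ if and only if
\begin{equation} \label{eqn:Single}
\sum_{m=1}^{n-1}\mathcal D_{\beta_m}G+\sum_{m=1}^{n-1}\mathcal D_{\beta_m}\mathcal N_m(G)=\varepsilon f.
\end{equation}
To solve this equation we need two lemmata, whose proofs are deferred to Section~\ref{ssec:Technical}.

\begin{lem} \label{lem:Multiplier}
If $M=nk+n-1$ for an integer $k\geq0$, then $\sum_{m=1}^{n-1}\kappa_m^M\neq0$.
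\end{lem}

\begin{lem} \label{lem:Invertible}
Each $\mathcal D_{\beta_m}$, $1\leq m\leq n-1$, is bounded on $X$, and $\mathcal L=\sum_{m=1}^{n-1}\mathcal D_{\beta_m}$ is invertible on $X$.
\end{lem}

By the first statement of Lemma~\ref{lem:Invertible}, the second sum in equation~\eqref{eqn:Single} has properties~\eqref{eqn:Quadratic}. By the second statement and Lemma~\ref{lem:IFT}, that equation has a solution with $\|G\|=O(|\varepsilon|)$ for all small $\varepsilon$. The edge of $LQ$ used in equation~\eqref{eqn:q} is at positive distance from $K$, so Lemma~\ref{lem:Borel} gives $\max_{[0,L]}|q|=O(|\varepsilon|)$. This proves Theorem~\ref{thm:Potential}.

\begin{eg}
Let $n=3$, $L=1$ and $F(\lambda)=\lambda-\lambda_0$. As $\kappa_1^2+\kappa_2^2=3$ and $\kappa_1^5+\kappa_2^5=27$, the solution of equation~\eqref{eqn:Single} is $G(\lambda)=\varepsilon(\lambda/27-\lambda_0/3)$, up to an error of norm $O(|\varepsilon|^2)$. So for small $\varepsilon\neq0$ there is an analytic potential
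\[
q(x)=\frac\varepsilon{\pi i}\left(\frac{20}{3z^6}-\frac{\lambda_0}{z^3}\right)+O(|\varepsilon|^2),\qquad z=x-\frac12-\frac i{2\sqrt3},
\]
for which the spectrum of
\[
y'''+qy=\lambda y,\qquad y(0)=y(1),\quad y'(0)=\omega y'(1),\quad y''(0)=\omega^2y''(1)
\]
consists of the single simple eigenvalue $\lambda_0$.
\end{eg}

\subsection{Proofs of technical lemmata} \label{ssec:Technical}

\begin{proof}[Proof of Lemma~\textup{\ref{lem:Multiplier}}]
We include the zero term $\kappa_0^M$ and expand by the binomial theorem:
\[
\sum_{m=0}^{n-1}(\omega^m-1)^M=n(-1)^M\sum_{j\geq0}(-1)^{nj}\binom M{nj}.
\]
If $n$ is even then the last sum is positive. For odd $n$ we use the reflection principle. Let $w_s(x)$ be the number of walks on $\mathbb Z$ from $0$ to $x$ with $s$ steps, each equal to $\pm1$, and put
\[
v_s(x)=\sum_{j\in\mathbb Z}(-1)^jw_s(x+2nj).
\]
The sum in question is $v_M(-M)$. The function $v_s$ is even and satisfies $v_s(x+2n)=-v_s(x)$, so $v_s(\pm n)=0$. Further, $v_{s+1}(x)=v_s(x-1)+v_s(x+1)$, and $v_0(x)=w_0(x)$ for $|x|\leq n$. By induction, if $|x|<n$ then $v_s(x)$ is the number of walks from $0$ to $x$ with $s$ steps that avoid $\pm n$.

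Modulo $2n$, the number $-M$ is congruent to some $x\in\{1,1-n\}$, so $v_M(-M)=\pm v_M(x)$. Here $|x|\leq n-1\leq M$, and $x$ has the parity of $M$. A walk may therefore move back and forth between $0$ and $1$ for $M-|x|$ steps and then go directly to $x$. Hence $v_M(x)>0$.
\end{proof}

\begin{proof}[Proof of Lemma~\textup{\ref{lem:Invertible}}]
Let $\beta\neq0$. If $\beta K\subset K$ then $h_K(\beta\rho)\leq h_K(\rho)$, so $\mathcal D_\beta$ is bounded on $X$. If $\beta K\subset\inter K$ then $h_K(\beta\rho)\leq h_K(\rho)-c|\rho|$ for some $c>0$, and we claim that $\mathcal D_\beta$ is compact. Indeed, by Montel's theorem a bounded sequence in $X$ has a subsequence that converges locally uniformly to an element of $X$. The factor $e^{-c|\rho|}$ makes the images converge in norm. By relation~\eqref{eqn:Discs}, it follows that $\mathcal D_\beta$ is bounded for $|\beta|\leq\cos(\pi/n)$ and compact for $|\beta|<\cos(\pi/n)$.

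Write $\mathcal L=\mathcal L_0+\mathcal L_1$, where $\mathcal L_0$ contains the terms with $m\in\{\nu,n-\nu\}$. By inequality~\eqref{eqn:Kappa}, each term of $\mathcal L_1$ is bounded and the product of any two such terms is compact. So $\mathcal L_1^2$ is compact.

If $n$ is even then $\mathcal L_0=I$. If $n$ is odd then $\mathcal L_0=I+\mathcal D_\beta$ with $\beta=-\omega^{-\nu}$. In that case $\beta K=K$, so $\mathcal D_\beta$ is bounded, and $\mathcal D_\beta^2=\mathcal D_\omega=\omega^{-1}I$. Hence $\mathcal L_0$ has the inverse $(1-\omega^{-1})^{-1}(I-\mathcal D_\beta)$.

In either case $\mathcal L=\mathcal L_0(I+\mathcal E)$ with $\mathcal E=\mathcal L_0^{-1}\mathcal L_1$, and $\mathcal E^2$ is compact because dilations commute. For $s\in[0,1]$, the operator $I-s\mathcal E$ is a two-sided inverse of $I+s\mathcal E$ modulo compact operators. So $I+s\mathcal E$ is Fredholm and, by continuity of the index, $\mathcal L$ is Fredholm of index zero. Finally, $\mathcal L$ multiplies the $k$th Taylor coefficient of a function by $\sum_m\beta_m^{nk+n-1}$, which is nonzero by Lemma~\ref{lem:Multiplier}. Thus $\mathcal L$ is injective, and therefore invertible.
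\end{proof}

\section{Discrete spectrum} \label{sec:Spectrum}

It remains to translate the results on determinants into results on their zeros. We use a standard estimate for canonical products.

\begin{lem} \label{lem:Product}
Let $(\lambda_k)$ have finite upper density $\delta$, and let $k_0$ of its terms be zero. Then
\[
F(\lambda)=\lambda^{k_0}\prod_{\lambda_k\neq0}\left(1-\frac\lambda{\lambda_k}\right)
\]
is entire, its sequence of zeros is $(\lambda_k)$, and the series $\widehat F(z)$ converges for $|z|>\pi\delta/\sin(\pi/n)$.
\end{lem}

\begin{proof}
Let $N(s)$ be the number of nonzero terms of modulus at most $s$. For each $\delta'>\delta$ and all large $r$,
\begin{align*}
\sum_{\lambda_k\neq0}\log\left(1+\frac r{|\lambda_k|}\right)&=\int_0^\infty\frac{rN(s)}{s(s+r)}\d s\\
&\leq O(\log r)+\delta'\int_0^\infty\frac{rs^{1/n-1}}{s+r}\d s=O(\log r)+\frac{\pi\delta'r^{1/n}}{\sin(\pi/n)}.
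\end{align*}
So the product converges, and $F(\rho^n)$ has exponential type at most $\pi\delta/\sin(\pi/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:Finite}}]
The sequence has upper density zero. For the function $F$ of Lemma~\ref{lem:Product}, the series $\widehat F$ therefore converges on $\CC\setminus\{0\}$. We apply Theorem~\ref{thm:Potential} with $\varepsilon\neq0$ as small as we please.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:Density}}]
(i) If $\delta<\delta_*$ then $\pi\delta/\sin(\pi/n)<L'\cot(\pi/n)$ for some $L'<L$. By Lemma~\ref{lem:Polygons}(ii), the function $F$ of Lemma~\ref{lem:Product} is carried by $L'S$. We apply Theorem~\ref{thm:Char}(ii) with $\varepsilon\neq0$.

(ii) Let $c=\pi/\sin(\pi/n)$, so that $c\delta\geq L\cot(\pi/n)$. By Lemma~\ref{lem:Polygons}(ii), and because $S$ is star-shaped, there is a point $a\notin\inter(LS)$ with $|a|=c\delta$. Define
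\[
E(\mu)=\prod_{k=1}^\infty\left(1+\frac\mu{(ck)^n}\right)\prod_{k=1}^\infty\left(1+\frac\mu{2^k}\right),\qquad F(\lambda)=E(a^n\lambda).
\]
The zeros of $F$ have upper density $\delta$. By Lemma~\ref{lem:Product} the series $\widehat F(ta)$ converges for $t>1$. As $E$ has positive Taylor coefficients, termwise integration gives
\begin{equation} \label{eqn:Ray}
a\widehat F(ta)=\int_0^\infty e^{-ts}E(s^n)\d s,\qquad t>1.
\end{equation}

Fix $s>0$. The function $\varphi(x)=\log(1+(s/(cx))^n)$ is decreasing, and its integral over $(0,\infty)$ is $s$. For $x\leq1$ it is at most $n\log((1+s/c)/x)$. Hence
\[
\sum_{k=1}^\infty\varphi(k)\geq s-\int_0^1\varphi(x)\d x\geq s-n\log(1+s/c)-n.
\]
On the positive axis the second product in $E$ grows faster than every polynomial. So for each integer $M\geq0$ there is $c_M>0$ such that $E(s^n)\geq c_Ms^Me^s$ for all $s>0$. Equation~\eqref{eqn:Ray} now yields
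\begin{equation} \label{eqn:Blowup}
|a\widehat F(ta)|\geq c_MM!\,(t-1)^{-M-1},\qquad t>1.
\end{equation}

Suppose that the zeros of $F$ form the spectrum of a problem $\Pi(n,L,p,A)$. By equation~\eqref{eqn:Decomp}, its characteristic determinant has order at most $1/n<1$. Hadamard's factorisation theorem shows that $\Delta$ is a nonzero constant multiple of $F$. The functions $\widehat\Delta(ta)$ and $\widehat F(ta)$ are then proportional for large $t$ and, by analyticity, for all $t>1$. So inequality~\eqref{eqn:Blowup} with $M>n^2$ contradicts estimate~\eqref{eqn:Boundary}.

(iii) A sequence of finite upper density satisfies the hypothesis of~(i) when $L$ is large. Conversely, if the spectrum of a problem is a sequence then $\Delta$ is not identically zero, and equation~\eqref{eqn:Decomp} gives $\log|\Delta(\lambda)|\leq C(1+|\lambda|^{1/n})$. By Jensen's formula, the zeros of $\Delta$ have finite upper density.
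\end{proof}

\begin{rmk}
Let $0<b<\delta_*/2$. The sequence in which $2^{nk}$ appears $\lfloor b2^k\rfloor$ times, for each $k\geq1$, has upper density at most $2b$, so it is a spectrum. Thus in every order $n\geq3$ the multiplicities of the eigenvalues can grow like $|\lambda|^{1/n}$. By Theorem~\ref{thm:Density}(iii), no faster rate is possible. In the second order examples of~\cite[Section~5.5]{Mak15} the multiplicities grow logarithmically.
\end{rmk}

\begin{rmk}
Seeley~\cite{See} gives simple examples of elliptic operators whose spectrum is empty or is the whole plane. The construction above gives elliptic operators on the circle with any finite spectrum. Indeed, in Section~\ref{ssec:Construction} take $F$ to be a nonzero polynomial, $\varepsilon\neq0$, and $L$ so small that $LQ$ lies in the unit disc. The function $v=V_{n-1,0}$ is holomorphic near $|z|=1$ and satisfies $v(\omega z)=v(z)$. The substitution $z=e^{i\phi/n}$ turns $\partial_z^n+v$ into the elliptic operator
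\[
e^{-i\phi}\prod_{j=0}^{n-1}(-in\partial_\phi-j)+v(e^{i\phi/n})
\]
on $\mathbb R/2\pi\mathbb Z$. Its eigenfunctions correspond to the fixed vectors of the operator $\mathcal R$ in the proof of Lemma~\ref{lem:Rotation}, so its eigenvalues are the zeros of $F$.
\end{rmk}

\begin{rmk}
Our examples have variable, complex-valued coefficients, and conditions~\eqref{eqn:Rot} are not real. We make no claim about finite spectra for problems whose coefficients are required to be constant, or whose coefficients and boundary conditions are required to be real.
\end{rmk}

\end{document}
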